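# A short proof of Taliaferro's trichotomy for fractional parabolic inequalities, including the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taliaferro proved a trichotomy for solutions of $0\le(\partial_t-\Delta)^\alpha u\le u^\lambda$ that vanish for $t<0$. Depending on the parameters, they are all zero, or they obey a sharp pointwise bound, or they can be singular at arbitrarily small and large times. We give a short, self-contained proof of the whole result, with no regularity bootstrap, no iteration and no gluing estimates. The proof also strengthens the sharpness and blow-up statements, and it settles the critical case, which was left open.

## 1. Introduction

### 1.1 The problem

Let $n\ge1$, $1\le p<\infty$ and $\alpha,\lambda,K>0$. Put
$$d=\frac{n+2}{2},\qquad \alpha_*=\frac dp\Big(1-\frac1\lambda\Big).$$
Let $H_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$ and $k_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$ for $t>0$, both extended by zero to $t\le0$. Define
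$$\Phi(x,t)=k_\alpha(t)H_t(x),\qquad Jf=\Phi*f,$$
with convolution on $\mathbb R^{n+1}$. Let $X^p$ be the space of real functions that belong to $L^p(\mathbb R^n\times(-\infty,T))$ for every $T$.

A **solution** is a function $f\in X^p$ such that, almost everywhere,
$$0\le f\le K(Jf)^\lambda\quad\text{in }\mathbb R^{n+1},\qquad f=0\quad\text{for }t<0. \tag{P}$$
Here $Jf$ takes values in $[0,\infty]$. The examples constructed below satisfy (P) at every point.

Under the condition
$$p>1,\ \alpha<d/p\qquad\text{or}\qquad p=1,\ \alpha\le d, \tag{H}$$
Taliaferro [T1] defines $(\partial_t-\Delta)^\alpha$ on $Y^p_\alpha=J(X^p)$ as the inverse of $J$. The substitution $u=Jf$ then turns (P) with $K=1$ into
$$u\in Y^p_\alpha,\qquad 0\le(\partial_t-\Delta)^\alpha u\le u^\lambda,\qquad u=0\quad\text{for }t<0. \tag{P$'$}$$
Section 5 justifies this definition and the equivalence of the two problems. Condition (H) is used nowhere else.

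If $\lambda\ne1$, multiplication by $K^{1/(1-\lambda)}$ maps the solutions with constant $1$ bijectively onto those with constant $K$. **We therefore take $K=1$ whenever $\lambda\neq1$.** For $\lambda<1$ we write
$$\beta=\frac{\alpha\lambda}{1-\lambda},\qquad M=\frac{\Gamma(\beta+1)}{\Gamma(\alpha+\beta+1)},\qquad g_N(t)=(Nt_+^\alpha)^{\lambda/(1-\lambda)}.$$

### 1.2 The theorem

**Theorem.**

**(A)** *Let $\lambda\ge1$. Suppose that $\alpha>\alpha_*$, or that $\alpha=\alpha_*$ and $p>1$. Then every solution satisfies $f=Jf=0$ a.e.*

**(B)** *Let $\lambda<1$.*

1. *Every solution satisfies $f\le g_M$ a.e. and $Jf\le g_M^{1/\lambda}$ everywhere.*
2. *For every $N\in(0,M)$ there is a solution with $f\ge g_N$ and $Jf\ge g_N^{1/\lambda}$ on $\{|x|^2<t\}$.*
3. *For every $N\in(0,M)$ and $T>0$ there is a solution $f\in L^p(\mathbb R^{n+1})$, with $f$ and $Jf$ continuous, such that $f(0,t)=g_N(t)$ and $Jf(0,t)\ge g_N(t)^{1/\lambda}$ for $0<t<T$.*

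**(C)** *Let $\lambda>1$. Suppose that $\alpha<\alpha_*$, or that $\alpha=\alpha_*$ and $p=1$. Then there is a solution $f\in L^p(\mathbb R^{n+1})$ such that*
$$\|f\|_{L^q(U)}=\|(Jf)^\lambda\|_{L^q(U)}=\infty$$
*for every $q\in(p,\infty]$ and every nonempty open set $U\subset\mathbb R^n\times(0,\infty)$.*

### 1.3 Previous results

The main result of [T1] is the trichotomy formed by its Theorems 3.1–3.6 for (P′). Its Theorems 4.1–4.6 are the more general versions for (P). All of them are contained in the theorem above.

| Theorems in [T1] | Here | Restrictions in [T1] |
|---|---|---|
| 3.1, 4.1 | (A) | $\alpha>\alpha_*$ |
| 3.2, 4.2 | (B1) | none |
| 3.3, 4.3 | (B3) | none |
| 3.4, 4.4 | (B2) | only for some $N>0$ |
| 3.5, 4.5 | (C) | $\alpha<\alpha_*$; a given $q>p$; $U=R_j$ with $t_j\to0$ |
| 3.6, 4.6 | (C) | $\alpha<\alpha_*$; $q\ge p\alpha_*/\alpha$; $f\in X^p$; $U=R_j$ with $t_j\to\infty$ |

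In the last two rows, $R_j=\{|x|<\sqrt{t_j},\ t_j<t<2t_j\}$ for some sequence $(t_j)$.

The proof in [T1] is the only earlier one I know. It first shows by an $L^p$–$L^\infty$ bootstrap that the solutions in (A) and (B) are bounded on time strips. A second iteration produces the constant $M$. The two sharpness statements use different constructions. Each of the two blow-up statements is proved by gluing singular profiles on backward paraboloids to a profile on a forward paraboloid, with estimates region by region. These arguments rest on seven lemmas [T1, §7]. For $p>1$, the definition of the operator also relies on the inversion theorem of Nogin and Rubin [NR].

The extension to systems [T2] again uses the bootstrap and the iteration. The case $\alpha=\alpha_*$ is left open in [T1, §3] and in [T3, §2.3].

### 1.4 What is new

The proof has four steps.

- One application of Young's inequality, from $L^p$ to $L^{p\lambda}$, gives (A).
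- The linear case of (A) and a tangent-line inequality give (B1), with the sharp constant.
- One explicit Gaussian family, verified by Jensen's inequality, gives (B2) and (B3).
- A supremum of translates of one profile gives (C).

As statements, the following appear to be new: the case $\alpha=\alpha_*$, the full range $N<M$ in (B2), and a single solution in (C) that works for all $q>p$ and all open sets.

The function $g_M$, the use of Young's inequality on strips, and power profiles on paraboloids all come from [T1]. Absorbing a small norm over a short time is standard for semilinear heat equations; see [BC]. Comparison through the positive part of a difference is standard for sublinear equations; see [AE] and the account in [LM]. Placing singularities on a dense set is the classical condensation of singularities. Section 5 uses Marchaud's finite-difference idea; see [SKM]. No result from these works is assumed.

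### 1.5 Elementary facts

The operator $J$ preserves order and commutes with translations. It is also *causal*: $Jf(\cdot,t)$ depends only on the values of $f$ at earlier times.

On functions of $t$ alone, $J$ is convolution with $k_\alpha$, and the beta integral gives
$$k_\alpha*k_\gamma=k_{\alpha+\gamma}\qquad(\gamma>0). \tag{1}$$
For $t>0$ we have $\Phi(x,t)=c\,t^{\alpha-d}e^{-|x|^2/(4t)}$. Hence, for $1\le r<\infty$,
$$\int_{\mathbb R^n}\Phi(x,t)^r\,dx=C\,t^{\,r[\alpha-d(1-1/r)]-1}. \tag{2}$$
The letters $c,C$ denote positive constants that depend only on $n$ and the exponents.

## 2. Proof of (A)

Suppose that $f$ is not zero a.e. Let $t_0\ge0$ be the largest time such that $f=0$ a.e. on $\{t<t_0\}$. Put
$$S_h=\mathbb R^n\times(t_0,t_0+h),\qquad m(h)=\|f\|_{L^p(S_h)}.$$
Then $m(h)>0$ for $h>0$, and $m(h)\to0$ as $h\to0$. On $S_h$ we have $Jf=(\Phi\mathbf 1_{t<h})*(f\mathbf 1_{S_h})$.

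Define $r\in[1,\infty)$ by
$$1-\frac1r=\frac1p-\frac1{p\lambda}=\frac{\alpha_*}d.$$
If $\alpha>\alpha_*$, then (2) gives $\|\Phi\mathbf 1_{t<h}\|_r=Ch^{\alpha-\alpha_*}$. By (P) and Young's inequality,
$$m(h)\le K\|Jf\|_{L^{p\lambda}(S_h)}^\lambda\le CK\,h^{\lambda(\alpha-\alpha_*)}m(h)^\lambda. \tag{3}$$
Divide by $m(h)$ and let $h\to0$. Since $\lambda\ge1$, we get $1\le0$, a contradiction.

*The critical case $\alpha=\alpha_*$, $p>1$.* Now $\lambda>1$ and $r=d/(d-\alpha)\in(1,\infty)$. We use the weak Young inequality [LL, §4.3]:

> If $1<p,q,r<\infty$, $1+1/q=1/p+1/r$, and $\sup_{s>0}s^r\,|\{|\varphi|>s\}|<\infty$, then convolution with $\varphi$ is bounded from $L^p$ to $L^q$.

For $t>0$ we have $\Phi\le C(|x|^2+t)^{\alpha-d}$, and the set $\{t>0,\ |x|^2+t<\rho\}$ has measure $C\rho^d$. Thus $|\{\Phi>s\}|\le Cs^{-r}$, and (3) still holds. It now reads $1\le CK\,m(h)^{\lambda-1}$, which again fails as $h\to0$. ∎

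## 3. Proof of (B)

Write $g=g_M$ and $G=g^{1/\lambda}$. Since $\alpha+\beta=\beta/\lambda$, formula (1) gives, for $t>0$,
$$J(t_+^\beta)=Mt^{\alpha+\beta},\qquad J(t^{\beta-1}\mathbf 1_{t>0})=\frac M\lambda\,t^{\alpha+\beta-1}.$$
Multiplying by $M^{\lambda/(1-\lambda)}$, we obtain
$$Jg=G,\qquad J(g/t)=\frac{G}{\lambda t}. \tag{4}$$

### The upper bound (B1)

Fix $\varepsilon>0$ and let $w=(f-g(t+\varepsilon))_+$. Since $0\le w\le f$, the function $w$ belongs to $X^p$ and vanishes for $t<0$.

We have $f\le g(t+\varepsilon)+w$, and hence $Jf\le G(t+\varepsilon)+Jw$. For $t\ge0$, the concavity of $s\mapsto s^\lambda$ and the bound $G(t+\varepsilon)\ge G(\varepsilon)>0$ give
$$f\le\big(G(t+\varepsilon)+Jw\big)^\lambda\le g(t+\varepsilon)+\lambda G(\varepsilon)^{\lambda-1}Jw\quad\text{a.e.}$$
Therefore
$$0\le w\le\lambda G(\varepsilon)^{\lambda-1}Jw.$$
This is (P) with exponent $1$, for which $\alpha_*=0<\alpha$. By (A), $w=0$ a.e. Letting $\varepsilon\to0$ along a sequence gives $f\le g$ a.e., and so $Jf\le G$ everywhere. ∎

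### An explicit family of solutions

For $\varepsilon>0$ and $t>0$ define
$$\psi(x,t)=\frac{|x|^2+2nt}{t},\qquad F_\varepsilon(x,t)=g(t)\,e^{-\varepsilon\psi(x,t)},$$
and set $F_\varepsilon=0$ for $t\le0$. For $0<t\le T$ we have $0\le F_\varepsilon\le g(t)e^{-\varepsilon|x|^2/T}$. Hence $F_\varepsilon$ is continuous on $\mathbb R^{n+1}$ and belongs to $X^p$. We claim that it is a solution.

The Gaussian $H_\tau$ has mean zero and second moment $2n\tau$. So for $0<s<t$,
$$\int_{\mathbb R^n}H_{t-s}(x-y)\,(|y|^2+2ns)\,dy=|x|^2+2nt.$$
Together with (4), this gives
$$J(g\psi)=(|x|^2+2nt)\,J(g/t)=G\psi/\lambda. \tag{5}$$

Fix $(x,t)$ with $t>0$. By (4),
$$G(t)^{-1}\,\Phi(x-y,t-s)\,g(s)\,dy\,ds$$
is a probability measure. By (5), the mean of $\psi$ for this measure is $\psi(x,t)/\lambda$. Jensen's inequality therefore gives
$$JF_\varepsilon\ge G\,e^{-\varepsilon\psi/\lambda}=F_\varepsilon^{1/\lambda}, \tag{6}$$
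which proves the claim.

### Proof of (B2)

On $\{|x|^2<t\}$ we have $\psi<2n+1$. Take $f=F_\varepsilon$ with $e^{-(2n+1)\varepsilon}=(N/M)^{\lambda/(1-\lambda)}$. Then $f\ge g_N$ on this set, and (6) gives the bound for $Jf$. ∎

### Proof of (B3)

Take $F=F_\varepsilon$ with $e^{-2n\varepsilon}=(N/M)^{\lambda/(1-\lambda)}$. Then $F(0,t)=g_N(t)$ for all $t$, and it only remains to cut $F$ off continuously.

Let $\eta:\mathbb R\to[0,1]$ be continuous, with $\eta=1$ on $(-\infty,T]$ and $\eta=0$ on $[T+1,\infty)$. Put
$$v=F\,\mathbf 1_{t\le T},\qquad f=\eta(t)\min\{F,(Jv)^\lambda\}.$$
For $t\le T$, causality and (6) give $(Jv)^\lambda=(JF)^\lambda\ge F$, so $f=F$ there. Thus $v\le f$ everywhere, and
$$f\le(Jv)^\lambda\le(Jf)^\lambda.$$
Since $0\le f\le F\mathbf 1_{t\le T+1}$, the function $f$ is a bounded solution in $L^p(\mathbb R^{n+1})$. For $0<t<T$ it satisfies $f(0,t)=g_N(t)$, and hence $Jf(0,t)\ge g_N(t)^{1/\lambda}$.

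Finally, $J\varphi$ is continuous whenever $\varphi$ is bounded and vanishes for $t<0$. Indeed, on $\{t<R\}$ it equals $(\Phi\mathbf 1_{t<R})*\varphi$, the convolution of an $L^1$ function with an $L^\infty$ function. So $Jv$, $f$ and $Jf$ are continuous, in that order. ∎

## 4. Proof of (C)

**One singularity.** Fix $b$ with $1<b<\lambda/(\lambda-1)$. For $t,\delta\in(0,1/2)$ put
$$\ell(t)=\log(1/t),\qquad a(t)=t^{-d/p}\ell(t)^{-b},$$
$$P_\delta=\{|x|^2<t<\delta\},\qquad V_\delta=a(t)\mathbf 1_{P_\delta}.$$
For finite $q$,
$$\|V_\delta\|_q^q=C\int_0^\delta t^{d(1-q/p)}\,\ell(t)^{-bq}\,\frac{dt}t.$$
Since $bp>1$ and $V_\delta$ is essentially unbounded, it follows that
$$\lim_{\delta\to0}\|V_\delta\|_p=0,\qquad \|V_\delta\|_q=\infty\quad\text{for }p<q\le\infty. \tag{7}$$

We show that $V_\delta$ is a solution for all small $\delta$. Let $(x,t)\in P_\delta$. For $(y,s)\in P_{t/2}$ we have $t/2<t-s<t$ and $|x-y|^2<4t$, so $\Phi(x-y,t-s)\ge ct^{\alpha-d}$. Hence
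$$JV_\delta(x,t)\ge c\,t^{\alpha-d}\int_0^{t/2}a(s)\,s^{d-1}\,ds, \tag{8}$$
with $c$ independent of $\delta$.

Suppose first that $\alpha<\alpha_*$. For $t/4<s<t/2$ we have $\ell(s)\le3\ell(t)$, so $a(s)\ge3^{-b}a(t)$. The integral in (8) is therefore at least $ct^da(t)$. On $P_\delta$ this gives
$$\frac{(JV_\delta)^\lambda}{V_\delta}\ge c\,t^{\alpha\lambda}a(t)^{\lambda-1}=c\,t^{\lambda(\alpha-\alpha_*)}\,\ell(t)^{-b(\lambda-1)}.$$

Suppose instead that $\alpha=\alpha_*$ and $p=1$. The integral in (8) then equals $\ell(t/2)^{1-b}/(b-1)$, which is at least $ct^da(t)\ell(t)$. On $P_\delta$ this gives
$$\frac{(JV_\delta)^\lambda}{V_\delta}\ge c\,\ell(t)^{\lambda-b(\lambda-1)}.$$

In both cases the lower bound is independent of $\delta$ and tends to $\infty$ as $t\to0$. So for small $\delta$ we have $V_\delta\le(JV_\delta)^\lambda$ on $P_\delta$. Outside $P_\delta$ this inequality is trivial.

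**A dense set of singularities.** Let $(z_j)_{j\ge1}$ be dense in $\mathbb R^n\times(0,\infty)$. Choose $\delta_j$ so small that $V_{\delta_j}$ is a solution and $\|V_{\delta_j}\|_p\le2^{-j}$. Put
$$f_j=V_{\delta_j}(\,\cdot-z_j),\qquad f=\sup_jf_j.$$
Then $\|f\|_p\le1$, and $f=0$ for $t<0$. For every $j$ we have $f_j\le(Jf_j)^\lambda\le(Jf)^\lambda$, so $f\le(Jf)^\lambda$. Redefine $f$ as $0$ on the null set where it is infinite. This does not change $Jf$, and $f$ is a solution.

A nonempty open set $U\subset\mathbb R^n\times(0,\infty)$ contains some $z_j$. It therefore contains $z_j+P_\delta$ for some $\delta\le\delta_j$. For every $q>p$, (7) gives
$$\|(Jf)^\lambda\|_{L^q(U)}\ge\|f\|_{L^q(U)}\ge\|V_\delta\|_q=\infty.$$
This completes the proof of the theorem. ∎

## 5. The equivalence of (P) and (P′)

The following proposition shows that $J$ is defined and injective on $X^p$, so that $(\partial_t-\Delta)^\alpha=J^{-1}$ makes sense on $Y^p_\alpha$. With $T=0$ it shows that the initial conditions in (P) and (P′) agree. The theorem therefore holds for (P′), with $u=Jf$ and $(\partial_t-\Delta)^\alpha u=f$.

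The statement is that of [T1, Theorems 2.2(i) and 2.3]. The proof below treats all $p$ at once and needs no inversion theorem.

**Proposition.** *Assume (H), and let $f\in X^p$ and $T\in\mathbb R$. Then $J|f|\in L^p_{\rm loc}(\mathbb R^{n+1})$. Moreover, $Jf=0$ a.e. on $\{t<T\}$ if and only if $f=0$ a.e. on $\{t<T\}$.*

**Proof.** Causality gives the "if" part. It also lets us truncate $f$ in time and assume $f\in L^p(\mathbb R^{n+1})$.

By (2) and (H), $\Phi\mathbf 1_{t<1}\in L^1$ and $\Phi\mathbf 1_{t\ge1}\in L^{p'}$, where $p'$ is the conjugate exponent. (For $p=1$, the second function is bounded because $\alpha\le d$.) Therefore
$$J|f|\in L^p+L^\infty, \tag{9}$$
which proves the first assertion.

For a locally integrable function $k$ on $\mathbb R$ that vanishes for $t<0$, write $[k](x,t)=k(t)H_t(x)$. Then $\Phi=[k_\alpha]$ and $\|[k]\|_1=\|k\|_1$. The semigroup law for $H_t$ gives $[k]*[\tilde k]=[k*\tilde k]$.

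Choose $\gamma\in(0,1]$ so that $j=\alpha+\gamma$ is an integer. Put
$$D_\varepsilon k(t)=\frac{k(t)-k(t-\varepsilon)}{\varepsilon},\qquad \mu_\varepsilon=D_\varepsilon^{\,j}k_\gamma.$$
The function $k_\gamma$ is nonnegative and nonincreasing on $(0,\infty)$, so $\|D_\varepsilon k_\gamma\|_1\le\frac2\varepsilon\int_0^\varepsilon k_\gamma<\infty$. Hence $\mu_\varepsilon\in L^1(\mathbb R)$. By (1),
$$\rho_\varepsilon:=\mu_\varepsilon*k_\alpha=D_\varepsilon^{\,j}k_j=(D_\varepsilon k_1)^{*j}=\big(\varepsilon^{-1}\mathbf 1_{(0,\varepsilon)}\big)^{*j}.$$
This is a probability density supported in $[0,j\varepsilon]$. Consequently $[\rho_\varepsilon]$ is an approximate identity on $\mathbb R^{n+1}$ as $\varepsilon\to0$.

By (9), $[\,|\mu_\varepsilon|\,]*J|f|$ is finite a.e. Fubini's theorem therefore gives
$$[\mu_\varepsilon]*Jf=[\rho_\varepsilon]*f\quad\text{a.e.}$$
If $Jf=0$ a.e. on $\{t<T\}$, then the left side vanishes there, because $\mu_\varepsilon$ is supported in $[0,\infty)$. The right side tends to $f$ in $L^p$ as $\varepsilon\to0$. Hence $f=0$ a.e. on $\{t<T\}$. ∎
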